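\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\ddbar{\partial\bar\partial}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\R{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\rmax}{rmax}

\title{The Mabuchi completion of the space of almost calibrated forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The almost calibrated $(1,1)$-forms on a compact K\"ahler manifold carry an $L^2$ metric, mirror to Solomon's metric on positive Lagrangians. In the hypercritical phase, Chu--Collins--Lee proved that the abstract completion is CAT(0). We identify this completion with a class of finite energy potentials and give formulas for the distance and the geodesics. We do the same for the $L^p$ metrics, and also find the completions attached to concave weights. The main step is to assign to two potentials a distribution of speeds, using rooftop envelopes only.
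\end{abstract}

\section{Introduction}

Fix a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n$ and a closed real $(1,1)$-form $\alpha$. For smooth $u$, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\alpha_u:=\alpha+i\ddbar u$ with respect to $\omega$, and put $\Theta(u)=\sum_j\arctan\lambda_j$. The deformed Hermitian--Yang--Mills equation $\Theta(u)=\hat\theta$ is the mirror of the special Lagrangian equation. Following Solomon's work on positive Lagrangians \cite{So13}, Collins--Yau \cite{CY21} studied it variationally, on the space of \emph{almost calibrated potentials}
$$\cH:=\{u\in C^\infty(X)\ :\ |\Theta(u)-\hat\theta|<\pi/2\}.$$
We assume that $\cH$ is non-empty and, after changing $\alpha$ in its class, that $0\in\cH$. Each $u\in\cH$ has a smooth positive probability measure
$$m(u):=V^{-1}\,\textup{Re}\big(e^{-i\hat\theta}(\omega+i\alpha_u)^n\big),$$
where $V>0$ does not depend on $u$. For $p\geq1$, the norms $(\int_X|\xi|^p\,m(u))^{1/p}$ define a path length distance $d_p$ on $\cH$.

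The phase is \emph{hypercritical} if $\hat\theta>(n-1)\pi/2$. In this case Collins--Yau constructed weak geodesics. Chu--Collins--Lee \cite{CCL21} then proved that these are $C^{1,1}$, that $(\cH,d_2)$ is a metric space, and that its completion is CAT(0). This completion is defined abstractly, and to our knowledge it has remained open what its points are. For K\"ahler potentials, the corresponding question was Guedj's conjecture \cite{Gu14}, proved by Darvas \cite{Da17,Da15}. We answer it here for $\cH$.

Put $\sigma:=(n+1)\pi/2-\hat\theta$. In the hypercritical phase $0<\sigma<\pi$, and
$$\gamma:=\alpha-\cot\sigma\cdot\omega$$
is a K\"ahler form. Let $\cS$ be the set of $\gamma$-psh functions satisfying $\Theta(u)\geq\hat\theta-\pi/2$ in the viscosity sense. As $m(u)$ is a polynomial in $\gamma_u$ and $\omega$, it has a non-pluripolar extension to $\cS$. For a weight $\chi$ we set
$$\cS_\chi:=\Big\{u\in\cS\ :\ \int_X m(u)=1,\ \int_X\chi(u)\,m(u)<\infty\Big\},$$
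and write $\cS_p$ when $\chi(s)=|s|^p$. Our main result is the following.

\begin{theorem}\label{thm: main}
In the hypercritical phase, the metric completion of $(\cH,d_p)$ is $\cS_p$, for all $p\geq1$. Moreover $\cS_p=\cS\cap\cE_p(X,\gamma)$, where $\cE_p(X,\gamma)$ is the Guedj--Zeriahi class, and $d_p$ induces on $\cS_p$ the same topology as Darvas's metric.
\end{theorem}

The two Finsler structures are not comparable. For example, when $n=2$ the measure $m(u)$ is a multiple of $\gamma_u^2-\omega^2/\sin^2\sigma$, which can be arbitrarily small relative to $\gamma_u^2$.

Our approach comes from \cite{Da21}. There, a distance is defined without any Finsler structure, by integrating a weight against the distribution of speeds of a weak geodesic, and rooftop envelopes reduce the triangle inequality to ordered triples. We take the distribution itself as the basic object. Let $P(u,v)$ be the largest element of $\cS$ below $u$ and $v$, and let $E$ be the primitive of $m$ with $E(0)=0$. For $u,v\in\cH$ we will see that
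\begin{equation}\label{eq: mu}
\mu_{u,v}:=-\frac{d^2}{d\tau^2}E\big(P(u+\tau,v)\big)
\end{equation}
is a compactly supported probability measure on $\R$. It computes all the distances at once:

\begin{theorem}\label{thm: geodesic}
In the hypercritical phase, $d_p(u,v)^p=\int_\R|s|^p\,d\mu_{u,v}(s)$ for $u,v\in\cH$ and $p\geq1$. Any $u,v\in\cS_p$ are joined by the constant speed $d_p$-geodesic
\begin{equation}\label{eq: geodesic}
u_t=\sup_{\tau\in\R}\big(P(u,v-\tau)+t\tau\big),\qquad 0<t<1.
\end{equation}
\end{theorem}

By \cite{CCL21}, it follows that $(\cS_2,d_2)$ is a CAT(0) space whose geodesics are exactly the curves \eqref{eq: geodesic}. Next we compare $d_p$ with the expression
$$I_\chi(u,v):=\int_X\chi(u-v)\,\big(m(u)+m(v)\big).$$
The constants do not depend on the phase, so the estimate reaches the endpoint of the hypercritical range.

\begin{theorem}\label{thm: estimate}
Suppose $\hat\theta\geq(n-1)\pi/2$ and $p\geq1$. Then $d_p$ is a metric on $\cH$, and
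$$2^{1-p}\,d_p(u,v)^p\leq I_p(u,v)\leq2^{2n+p+1}\,d_p(u,v)^p,\qquad u,v\in\cH.$$
\end{theorem}

Lastly, let $\mathcal W^-$ be the class of concave weights of \cite{Da21}. These are even continuous functions with $\psi(0)=0$ that are smooth, concave, strictly increasing and unbounded on $(0,\infty)$.

\begin{theorem}\label{thm: low}
In the hypercritical phase, $d_\psi(u,v):=\int_\R\psi\,d\mu_{u,v}$ is a metric on $\cH$ for every $\psi\in\mathcal W^-$. Its completion is $\cS_\psi=\cS\cap\cE_\psi(X,\gamma)$.
\end{theorem}

Several ingredients have a history. For K\"ahler potentials, \eqref{eq: mu} and \eqref{eq: geodesic} reflect the Legendre duality between geodesics and envelopes \cite{RWN14,Da17}; a version for Lagrangian graphs appears in \cite{DR19}. Defining a distance from $E$ and $P$ goes back to the $d_1$ metric of \cite{Da15,DDL18}. We regularize envelopes by Berman's method \cite{Be19}, and Proposition \ref{prop: action} is a version of Lempert's principle of least action \cite{Le20}. Among related works, Murakami \cite{Mu26} uses non-pluripolar products for the deformed Hermitian--Yang--Mills equation, and Jin \cite{Ji26} proves non-degeneracy of the $L^2$ distance on $k$-positive potentials. Our proofs use no regularity theory for geodesics.

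Changing the signs of $\alpha$, $u$ and $\hat\theta$ gives the same results for negative phases. We do not identify the completion when $|\hat\theta|=(n-1)\pi/2$, and we prove nothing when $|\hat\theta|<(n-1)\pi/2$.

\paragraph{Organization.} Section 2 develops envelopes in $\cS$, and Section 3 studies the measures $\mu_{u,v}$. Section 4 contains the triangle inequality and the distance formula. Theorem \ref{thm: estimate} is proved in Section 5. In Section 6 we identify the completions and finish the proofs of Theorems \ref{thm: main}, \ref{thm: geodesic} and \ref{thm: low}.

\section{Preliminaries}

Except in the proof of Theorem \ref{thm: estimate}, we assume $0<\sigma<\pi$. We never use a relation between $\hat\theta$ and the cohomology class of $\alpha$. The symbol $\|\cdot\|$ denotes the sup norm.

\subsection{The underlying polynomial}

For a Hermitian matrix $A$ with eigenvalues $\lambda_j$, put $\vartheta(A)=\sum_j\arccot\lambda_j\in(0,n\pi)$ and
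$$\Gamma=\{\vartheta<\sigma\},\qquad M(A)=\textup{Im}\big(e^{i\sigma}\det(A-iI)\big)=\sin(\sigma-\vartheta(A))\prod_j(1+\lambda_j^2)^{1/2}.$$
If $A_u$ is the matrix of $\alpha_u$ in an $\omega$-unitary frame, then $u\in\cH$ exactly when $A_u\in\Gamma$ everywhere, and $m(u)=V^{-1}M(A_u)\,\omega^n$. We write $T=A-\cot\sigma\cdot I$, $t_j=\lambda_j-\cot\sigma$ and $G=\log M$. Subscripts on $M$ and $G$ denote derivatives in the eigenvalues.

\begin{lemma}\label{lem: algebra}
(i) $\Gamma$ is convex and $M^{1/n}$ is concave on $\overline\Gamma$.\\
(ii) If $A\in\Gamma$ and $B\geq0$, then $A+B\in\Gamma$ and $M(A+B)\geq M(A)+\sin\sigma\det B$.\\
(iii) On $\Gamma$ we have $T>0$, $M_k>0$ and $M\leq\sin\sigma\det T$.\\
(iv) At a diagonal $A\in\Gamma$, for any complex matrix $\xi$ and any index $k$,
$$-D^2G(\xi,\xi^*)\geq\frac1{t_k}\sum_iG_i|\xi_{ik}|^2.$$
\end{lemma}

\begin{proof}
Consider the homogeneous polynomial
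$$\tilde M(A,s)=\tfrac1{2i}\big(e^{i\sigma}\det(A-isI)-e^{-i\sigma}\det(A+isI)\big).$$
If $s\neq0$ is real and $\tilde M(A+zI,s)=0$, then $\prod|\lambda_j+z-is|=\prod|\lambda_j+z+is|$, so $z$ is real. Also $\tilde M(A,0)=\sin\sigma\det A$. Thus $\tilde M$ is hyperbolic in the direction $(I,0)$. By G\aa rding's theorem \cite{Ga59}, the cone $\{\tilde M(A+zI,s)\neq0\text{ for all }z\geq0\}$ is convex, and $\tilde M^{1/n}$ is concave, hence superadditive, on its closure. The slices $s=1$ and $s=0$ of this cone are $\Gamma$ and $\{A>0\}$. This proves (i) and (ii).

On $\Gamma$ each $\arccot\lambda_j$ is less than $\sigma$, so $T>0$. Let $\lambda'$ be the eigenvalues other than $\lambda_k$, and $\vartheta'=\sum_{j\neq k}\arccot\lambda_j\in[0,\sigma)$. Then $M_k$ is the polynomial $M$ of the $n-1$ variables $\lambda'$, so it is positive, and
\begin{equation}\label{eq: factor}
M=M_k\cdot(t_k-q),\qquad q=\cot(\sigma-\vartheta')-\cot\sigma\geq0.
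\end{equation}
Iterating $M\leq t_kM_k$ gives (iii). In the same way, $0<M_i\leq t_kM_{ik}$ for $i\neq k$.

Expanding the determinant to second order, we find
$$-D^2G(\xi,\xi^*)=-\sum_{i,j}G_{ij}\xi_{ii}\overline{\xi_{jj}}+\sum_{i\neq j}\frac{M_{ij}}M|\xi_{ij}|^2.$$
The last sum is at least $t_k^{-1}\sum_{i\neq k}G_i|\xi_{ik}|^2$. It remains to bound the first term from below by $G_k|\xi_{kk}|^2/t_k$, which amounts to concavity of $G$ in the variables $(\log t_k,\lambda')$. This is clear for $n=1$. For $n\geq2$ we have $1/q=\sin^2\sigma\,(\cot\vartheta'-\cot\sigma)$. By a lemma of G. Chen \cite{Ch21} (see also \cite[Section 2.2]{FYZ}), $\cot\vartheta'$ is concave on $\{\vartheta'<\sigma\}$. So $y=\log t_k+\log(1/q)$ is concave in these variables. By \eqref{eq: factor},
$$G=\log M_k+\log t_k+\log(1-e^{-y}).$$
Here $\log M_k$ is concave by (i), and $\log(1-e^{-y})$ is concave and increasing in $y$. This proves (iv).
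\end{proof}

In particular $\cH$ is convex, and for $u,v\in\cH$ and $t\in[0,1]$,
\begin{equation}\label{eq: measures}
m((1-t)u+tv)\geq t^nm(v),\qquad m(u)\leq C\gamma_u^n,\qquad\gamma_u^n\leq Cm(u/2),
\end{equation}
with $C$ independent of $u$. To see the last estimate, fix $\varepsilon\in(0,1/2)$ so small that the matrix $B=(A_0+2\varepsilon\cot\sigma\cdot I)/(1+2\varepsilon)$ lies in $\Gamma$ at every point. Then $A_{u/2}-\varepsilon T_u=(\frac12-\varepsilon)A_u+(\frac12+\varepsilon)B\in\Gamma$, and (ii) applies.

We will use the regularized maximum $\rmax$ with parameter $\eta>0$ \cite[I.5.18]{De}. It is smooth, convex, increasing in each variable, and commutes with adding constants. It satisfies $\max\leq\rmax\leq\max+\eta$, and entries lying more than $2\eta$ below the maximum can be omitted. By (i) and (ii), $\cH$ is stable under $\rmax$.

\subsection{Weak potentials and finite energy classes}

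By definition, $u\in\textup{PSH}(X,\gamma)$ belongs to $\cS$ if $A_q(x)\in\overline\Gamma$ whenever $q$ is smooth and $u-q$ has a local maximum at $x$, with $u(x)>-\infty$. We have $\cH\subset\cS$. The class $\cS$ is stable under maxima, uniform limits, decreasing limits that are not identically $-\infty$, and usc regularized suprema of families bounded above \cite[Section 2]{HL11}. We put $\cS^0=\cS\cap C(X)$.

For bounded $u\in\cS$, we define $m(u)$ by expanding it in the Bedford--Taylor products $\gamma_u^k\wedge\omega^{n-k}$. It is local in the plurifine topology, and weakly continuous along uniformly convergent sequences and bounded decreasing sequences \cite{GZ17}. For general $u\in\cS$, $m(u)$ is the measure that does not charge $\{u=-\infty\}$ and agrees with $m(\max(u,-j))$ on each set $\{u>-j\}$.

From now on, a \emph{weight} $\chi$ is either $|s|^p$ with $p\geq1$, or an element of $\mathcal W^-$. We put $\kappa=p$ in the first case and $\kappa=1$ in the second, so that $\chi(2s)\leq2^\kappa\chi(s)$. The class $\cE_\chi=\cE_\chi(X,\gamma)$ consists of the $\gamma$-psh $u$ of full Monge--Amp\`ere mass with $\int_X\chi(u)\gamma_u^n<\infty$. Any $\gamma$-psh function lying above an element of $\cE_\chi$ is in $\cE_\chi$ \cite{GZ07}. We write $\rho_\chi$ for Darvas's metric, and need the following facts about it.

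\begin{theorem}[\cite{Da15,Da19} for $|s|^p$, \cite{Da21} for $\mathcal W^-$]\label{thm: Darvas}
$(\cE_\chi,\rho_\chi)$ is a complete metric space, and $\rho_\chi(u,v)^\kappa$ is comparable, up to uniform constants, with
$$J_\chi(u,v):=\int_X\chi(u-v)(\gamma_u^n+\gamma_v^n).$$
A $\rho_\chi$-bounded monotone sequence converges a.e. to an element of $\cE_\chi$. A monotone sequence in $\cE_\chi$ that converges a.e. to an element of $\cE_\chi$ converges to it in $\rho_\chi$.
\end{theorem}

\subsection{Envelopes and the energy}

\begin{proposition}\label{prop: beta}
Let $f\in C^\infty(X)$. For all large $\beta$ there is $w\in\cH$ solving
$$m(w)=e^{\beta(w-f)}m(0).$$
It satisfies $\beta(w-f)\leq C$, with $C$ independent of $\beta$.
\end{proposition}

\begin{proof}
The equation reads $G(A_w)=G(A_0)+\beta(w-f)$. We use the continuity method along $sf$, $s\in[0,1]$, starting from $w=0$. Let $L$ be the linearization of $w\mapsto G(A_w)$. It is elliptic, so $L-\beta$ is invertible, which gives openness. For closedness we write $f$ instead of $sf$. The constants $C,C_1$ below do not depend on $s$ or on $\beta\geq1$.

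At a maximum of $w-f$ we have $A_w\leq A_f$, so $M(A_w)\leq M(A_f)$. Hence $\beta(w-f)\leq C$ on $X$. At a minimum of $w$ we have $A_w\geq A_0$, so $w\geq f$ there. Thus $\|w\|\leq C$ and $G(A_w)\leq C$.

Put $\mathcal G=\sum_iG_i$, and fix $\varepsilon>0$ with $A_0-\varepsilon I\in\Gamma$ on $X$. Since $G$ is concave,
\begin{equation}\label{eq: Lw}
Lw\leq G(A_w)-G(A_0-\varepsilon I)-\varepsilon\mathcal G\leq C-\varepsilon\mathcal G.
\end{equation}
Let $\nabla$ be the Levi-Civita connection of $\omega$, and compute in a unitary frame that diagonalizes $T=\gamma_w>0$ at a given point. As $\gamma_w$ is closed, we have $\nabla_kT_{i\bar j}=\nabla_iT_{k\bar j}$, and $\nabla_k\nabla_{\bar k}T_{i\bar i}$ differs from $\nabla_i\nabla_{\bar i}T_{k\bar k}$ by curvature terms of size $O(\tr T)$. Applying the Laplacian to the equation gives
$$L\tr T\geq\beta(\tr T-C)-\sum_kD^2G(\nabla_kT,\nabla_{\bar k}T)-C_1\mathcal G\tr T.$$
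By Lemma \ref{lem: algebra}(iv) and the Cauchy--Schwarz inequality,
$$-\sum_kD^2G(\nabla_kT,\nabla_{\bar k}T)\geq\sum_{i,k}G_i\frac{|\nabla_iT_{k\bar k}|^2}{t_k}\geq\sum_iG_i\frac{|\nabla_i\tr T|^2}{\tr T}.$$
Therefore $L\log\tr T\geq\beta(1-C/\tr T)-C_1\mathcal G$. With \eqref{eq: Lw}, at a maximum of $\log\tr T-C_1w/\varepsilon$ we get $\beta(1-C/\tr T)\leq C$. If $\beta\geq2C$, this bounds $\tr T$ at that point, hence on $X$.

For fixed $\beta$, $M(A_w)$ is also bounded away from zero, so $A_w$ stays in a compact subset of $\Gamma$. The complex Evans--Krylov estimate \cite{TWWY15} and Schauder theory bound all derivatives of $w$. This gives closedness.
\end{proof}

For $f\in C(X)$ put $P(f)=\sup\{u\in\cS:u\leq f\}$, and $P(f_1,\dots,f_k)=P(\min_jf_j)$. The operator $P$ is monotone and commutes with adding constants. So it is $1$-Lipschitz in the sup norm, and $\|P(f)\|\leq\|f\|$.

\begin{proposition}\label{prop: envelope}
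For $f\in C(X)$, the envelope $P(f)$ is a uniform limit of elements of $\cH$, and $m(P(f))$ is supported on $\{P(f)=f\}$.
\end{proposition}

\begin{proof}
The second claim is equivalent to $\int_X(f-P(f))\,m(P(f))=0$, as the first one gives $m(P(f))\geq0$. Both claims thus pass to uniform limits, and we may assume that $f$ is smooth. Let $w=w_\beta$ be as in Proposition \ref{prop: beta}. Then $w-C/\beta\leq P(f)$.

Conversely, let $u\in\cS$ with $u\leq f$, let $\varepsilon\in(0,1)$, and let $x$ be a maximum point of $(1-\varepsilon)u-w$. Then $q=w/(1-\varepsilon)$ is a test function for $u$ at $x$, and $A_w=(1-\varepsilon)A_q+\varepsilon A_0$. By Lemma \ref{lem: algebra}(i), $M(A_w)\geq\varepsilon^nM(A_0)$ at $x$. This means that $w(x)\geq f(x)+\frac n\beta\log\varepsilon$. Hence, on all of $X$,
$$(1-\varepsilon)u-w\leq\varepsilon\|f\|+\tfrac n\beta\log\tfrac1\varepsilon.$$
Taking the supremum over $u$ and $\varepsilon=1/\beta$, we see that $w_\beta\to P(f)$ uniformly. So $m(w_\beta)\to m(P(f))$ weakly. By the equation, $m(w_\beta)\to0$ locally uniformly on the open set $\{P(f)<f\}$.
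\end{proof}

Consequently $\cS^0$ is the uniform closure of $\cH$. It is convex, the $m(u)$ are probability measures, and \eqref{eq: measures} holds on $\cS^0$. Moreover, every $u\in\cS$ is a decreasing limit of elements of $\cS^0$: if continuous $f_j$ decrease to $u$, then so do the $P(f_j)$.

The derivative of $m$ at $u\in\cH$ in the direction $\xi$ is $i\ddbar\xi\wedge\Omega_u$, where $\Omega_u$ is a closed $(n-1,n-1)$-form. It is positive by Lemma \ref{lem: algebra}(iii). Integrating by parts, we see that the one-form $\xi\mapsto\int_X\xi\,m(u)$ on $\cH$ is closed, and that its primitive $E$ is concave. Also, $E$ is increasing and $E(u+c)=E(u)+c$. So $E$ extends continuously to $\cS^0$ with the same properties, and
\begin{equation}\label{eq: E}
E(v)-E(u)=\int_0^1\int_X(v-u)\,m((1-t)u+tv)\,dt\leq\int_X(v-u)\,m(u).
\end{equation}

\begin{lemma}\label{lem: contact}
If $u\leq v$ in $\cS^0$, then $m(u)\leq m(v)$ on $\{u=v\}$. In particular, for $a\in\cS^0$ and $f\in C(X)$ we have $m(P(a,f))\leq m(a)$ on $\{a<f\}$.
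\end{lemma}

\begin{proof}
The function $\max(u+\varepsilon,v)\in\cS^0$ equals $u+\varepsilon$ near $\{u=v\}$. So $m(\max(u+\varepsilon,v))\geq\mathbf 1_{\{u=v\}}m(u)$, and we let $\varepsilon\to0$. For the second claim, Proposition \ref{prop: envelope} shows that on $\{a<f\}$ the measure $m(P(a,f))$ is carried by $\{P(a,f)=a\}$.
\end{proof}

\begin{lemma}\label{lem: contraction}
Let $a\leq b$ in $\cS^0$ and $f\in C(X)$. Then
\begin{align}
E(P(b,f))-E(P(a,f))&\leq\int_{\{a<f\}}(b-a)\,m(a),\label{eq: first}\\
E(P(b,f))-E(P(a,f))&\leq E(b)-E(a).\label{eq: second}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq: E}, the left side is at most $\int_X(P(b,f)-P(a,f))\,m(P(a,f))$. On the support of this measure $P(a,f)=\min(a,f)$. There the integrand vanishes if $a\geq f$, and is at most $b-a$ if $a<f$. Now Lemma \ref{lem: contact} gives \eqref{eq: first}.

Next, cut the segment $a_t=(1-t)a+tb$ into $N$ equal pieces, apply \eqref{eq: first} to each, and add. The result is bounded by a Riemann sum for $\int_0^1\int_X(b-a)\,m(a_t)\,dt=E(b)-E(a)$. Letting $N\to\infty$ gives \eqref{eq: second}.
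\end{proof}

\section{The candidate distance $D_\chi$}

Let $u,v\in\cS^0$. Since $\cS^0$ is convex, $P(u+\tau,v)$ is concave in $\tau$. Hence so is
$$g_{u,v}(\tau):=E(P(u+\tau,v)).$$
This function equals $E(u)+\tau$ for $\tau\leq\min(v-u)$, and $E(v)$ for $\tau\geq\max(v-u)$. So $\mu_{u,v}=-g_{u,v}''$ is a probability measure supported between these two values. The right derivative of $g_{u,v}$ at $\tau$ is $\mu_{u,v}((\tau,\infty))$, and
\begin{equation}\label{eq: g}
g_{u,v}(\tau)=E(v)-\int(s-\tau)_+\,d\mu_{u,v}(s)=E(u)+\tau-\int(\tau-s)_+\,d\mu_{u,v}(s).
\end{equation}
In particular, the mean of $\mu_{u,v}$ is $E(v)-E(u)$. Following \cite{Da21}, we set
$$D_\chi(u,v):=\int_\R\chi\,d\mu_{u,v}.$$
Both $\mu_{u,v}$ and $D_\chi(u,v)$ are continuous under uniform convergence of $u$ and $v$, because $g_{u,v}$ is.

For probability measures on $\R$, write $\mu\preceq\nu$ if $\mu((\tau,\infty))\leq\nu((\tau,\infty))$ for all $\tau$. Equivalently, $\int\phi\,d\mu\leq\int\phi\,d\nu$ for all increasing $\phi$.

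\begin{proposition}\label{prop: mu}
For $u,v,v'\in\cS^0$ the following hold.\\
(i) $\mu_{v,u}$ and $\mu_{u,v+c}$ are the images of $\mu_{u,v}$ under $s\mapsto-s$ and $s\mapsto s+c$.\\
(ii) $\mu_{P(u,v),v}$ is the image of $\mu_{u,v}$ under $s\mapsto s_+$. Consequently,
$$D_\chi(u,v)=D_\chi(P(u,v),u)+D_\chi(P(u,v),v).$$
(iii) If $v\leq v'$, then $\mu_{u,v}\preceq\mu_{u,v'}$ and $\mu_{v',u}\preceq\mu_{v,u}$.\\
(iv) $(v-u)_*m(v)\preceq\mu_{u,v}\preceq(v-u)_*m(u)$.
\end{proposition}

\begin{proof}
Part (i) follows from $g_{v,u}(\tau)=\tau+g_{u,v}(-\tau)$ and $g_{u,v+c}(\tau)=c+g_{u,v}(\tau-c)$.

For (ii), note that $\mu_{P(u,v),v}$ is supported in $[0,\infty)$, and that $P(P(u,v)+\tau,v)=P(u+\tau,v)$ for $\tau\geq0$.

For (iii), let $\tau<\tau'$ and apply \eqref{eq: second} with $a=P(u+\tau,v')$, $b=P(u+\tau',v')$ and $f=v$. We get
$$g_{u,v}(\tau')-g_{u,v}(\tau)\leq g_{u,v'}(\tau')-g_{u,v'}(\tau).$$
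This is the first relation, and the second follows from (i).

For (iv), apply \eqref{eq: first} with $a=u+\tau$, $b=u+\tau'$ and $f=v$. We get
$$g_{u,v}(\tau')-g_{u,v}(\tau)\leq(\tau'-\tau)\,m(u)(\{v-u>\tau\}).$$
This is the upper bound. The lower bound follows by exchanging $u$ and $v$.
\end{proof}

\section{The triangle inequality and the length of paths}

For $r\in(0,\infty]$ and $u,v\in\cS^0$, put $\delta_r(u,v)=\int\min(s_+,r)\,d\mu_{u,v}(s)$. When $r$ is finite, \eqref{eq: g} gives
$$\delta_r(u,v)=E(P(u+r,v))-E(P(u,v)).$$
As in \cite{Da21}, we prove the triangle inequality first for ordered triples. For the truncated weights $\min(s_+,r)$, this case is an instance of \eqref{eq: second}.

\begin{proposition}\label{prop: triangle}
Each $\delta_r$ satisfies the triangle inequality on $\cS^0$. So does $D_\psi$, for any $\psi\in\mathcal W^-$.
\end{proposition}

\begin{proof}
Our measures have compact support, so we may assume $r<\infty$. Suppose first that $x\leq y\leq w$ in $\cS^0$. Put $b=P(y+r,w)$. Then $b\geq y$ and $P(b,x+r)=P(x+r,w)$. By \eqref{eq: second} with $a=y$ and $f=x+r$,
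$$\delta_r(x,w)-\delta_r(x,y)=E(P(x+r,w))-E(P(x+r,y))\leq E(b)-E(y)=\delta_r(y,w).$$
For arbitrary $u,v,w$, put $y=P(v,w)$ and $x=P(u,y)$. By the ordered case and Proposition \ref{prop: mu}(ii),(iii),
$$\delta_r(u,w)\leq\delta_r(x,w)\leq\delta_r(x,y)+\delta_r(y,w)=\delta_r(u,y)+\delta_r(v,w)\leq\delta_r(u,v)+\delta_r(v,w).$$
Finally, $\psi(s)=\psi'(\infty)|s|+\int_0^\infty\min(|s|,r)\,(-\psi''(r))\,dr$. So $D_\psi(u,v)$ is a positive superposition of the quantities $\delta_r(u,v)+\delta_r(v,u)$.
\end{proof}

We now turn to convex weights. For a smooth path $w:[0,1]\to\cH$, let $\nu_w$ be the image of the probability measure $m(w_t)\,dt$ under the function $\dot w$ on $[0,1]\times X$. Its mean is $E(w_1)-E(w_0)$. By the usual reparametrization argument, $d_p(u,v)^p$ is the infimum of $\int|s|^p\,d\nu_w$ over paths from $u$ to $v$. Linear paths give $d_p(u,v)\leq\|u-v\|$, so $d_p$ extends continuously to $\cS^0$.

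\begin{proposition}\label{prop: action}
For any smooth path $w$ in $\cH$ and any convex $\phi:\R\to\R$, we have $\int\phi\,d\mu_{w_0,w_1}\leq\int\phi\,d\nu_w$.
\end{proposition}

\begin{proof}
By Propositions \ref{prop: triangle} and \ref{prop: mu}(iv),
$$\delta_\infty(w_0,w_1)\leq\sum_{j=0}^{N-1}\int_X\big(w_{(j+1)/N}-w_{j/N}\big)_+\,m(w_{j/N}).$$
Letting $N\to\infty$ proves the claim for $\phi(s)=s_+$. Applying this to the path $w_t-t\tau$ proves it for $\phi(s)=(s-\tau)_+$. The two measures have the same mean, so it holds for every convex $\phi$.
\end{proof}

The next result shows that this bound is sharp. It is the reason for viewing $\mu_{u,v}$ as a distribution of speeds.

\begin{proposition}\label{prop: paths}
Let $u,v\in\cS^0$, and define $u_t$ by \eqref{eq: geodesic} for $t\in[0,1]$. Then $u_0=u$ and $u_1=v$. There are smooth paths $w$ in $\cH$, converging uniformly to $(u_t)$, such that $\limsup\int|s|^p\,d\nu_w\leq\int|s|^p\,d\mu_{u,v}$ for all $p\geq1$.
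\end{proposition}

\begin{proof}
Write $P_\tau=P(u,v-\tau)$ and fix $R>\|u-v\|$. The function $P_\tau$ is concave and $1$-Lipschitz in $\tau$. It equals $u$ for $\tau\leq-R$, and $v-\tau$ for $\tau\geq R$. So the supremum in \eqref{eq: geodesic} can be taken over $[-R,R]$, and $u_0=u$, $u_1=v$.

Let $h=2R/N$, $\tau_j=-R+jh$ for $0\leq j\leq N$, and $\eta=h^3/8$. By Proposition \ref{prop: envelope}, we can choose $Q_j\in\cH$ with $\|Q_j-(P_{\tau_j}-h\tau_j^2)\|\leq\eta$. Put
$$b_j=Q_j+t\tau_j,\qquad w^k_t=\rmax(b_0,\dots,b_k),\qquad w=w^N.$$
These are smooth paths in $\cH$, and $w_t=u_t+O(h)$ uniformly. Since $P_\tau$ decreases and $P_\tau+\tau$ increases with $\tau$,
\begin{equation}\label{eq: ends}
w^k_0=u+O(h),\qquad w^k_1=P_{\tau_k}+\tau_k+O(h).
\end{equation}

Call $j$ \emph{active} at $(t,x)$ if $b_j\geq\max_ib_i-2\eta$ there. Then $\dot w$ is a convex combination of the active $\tau_j$. For $j<k<l$, the strict concavity of $P_\tau-h\tau^2$ gives
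$$b_k\geq\min(b_j,b_l)+h^3-2\eta=\min(b_j,b_l)+6\eta,$$
so $j$ and $l$ cannot both be active. At a point where $\dot w<\tau_k$, some index less than $k$ is active. Hence no index greater than $k$ is active, and $w=w^k$ near that point. As $\dot w^k\leq\tau_k$ everywhere, we obtain
\begin{align*}
\int(\tau_k-s)_+\,d\nu_w&\leq\int_0^1\int_X(\tau_k-\dot w^k_t)\,m(w^k_t)\,dt=\tau_k-E(w^k_1)+E(w^k_0)\\
&=E(u)-E(P_{\tau_k})+O(h)=\int(\tau_k-s)_+\,d\mu_{u,v}+O(h),
\end{align*}
where the second line uses \eqref{eq: ends} and \eqref{eq: g}.

The first and last integrals are $1$-Lipschitz in $\tau_k$, so the inequality holds for every $\tau\in[-R,R]$. The measures $\nu_w$ and $\mu_{u,v}$ are supported in $[-R,R]$, and their means differ by $O(h)$. On this interval, $|s|^p$ is the sum of an affine function and a positive superposition, of finite mass, of the functions $(\tau-s)_+$. Letting $N\to\infty$ finishes the proof.
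\end{proof}

\begin{theorem}\label{thm: formula}
For $u,v\in\cS^0$ and $p\geq1$ we have $d_p(u,v)^p=D_p(u,v)$. The curve \eqref{eq: geodesic} satisfies $d_p(u_a,u_b)=(b-a)\,d_p(u,v)$ for $0\leq a<b\leq1$.
\end{theorem}

\begin{proof}
The formula follows from the last two propositions and continuity. Let $0=t_0<\dots<t_k=1$. Applying H\"older's inequality to the pieces of the paths $w$ and passing to the limit, we get
$$\sum_j\frac{d_p(u_{t_j},u_{t_{j+1}})^p}{(t_{j+1}-t_j)^{p-1}}\leq d_p(u,v)^p.$$
Also $\sum_jd_p(u_{t_j},u_{t_{j+1}})\geq d_p(u,v)$. For $p>1$, strict convexity forces $d_p(u_{t_j},u_{t_{j+1}})=(t_{j+1}-t_j)\,d_p(u,v)$. The case $p=1$ follows, since $D_p$ is continuous in $p$.
\end{proof}

For every weight we now put $d_\chi:=D_\chi^{1/\kappa}$. This agrees with the notation of the introduction, and satisfies the triangle inequality on $\cS^0$.

\section{An analytic expression comparable with $d_\chi$}

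The proof below follows that of \cite[Theorem 6.1]{Da21}, with Proposition \ref{prop: mu} in place of geodesics.

\begin{theorem}\label{thm: two-sided}
For $u,v\in\cS^0$ we have $D_\chi(u,v)\leq I_\chi(u,v)\leq2^{2n+1+\kappa}D_\chi(u,v)$. In particular, $d_\chi$ is a metric on $\cH$.
\end{theorem}

\begin{proof}
Proposition \ref{prop: mu}(iv) gives
$$D_\chi(u,v)\leq\int_X\chi((v-u)_+)\,m(u)+\int_X\chi((u-v)_+)\,m(v),$$
hence the first estimate.

Suppose that $a\leq b$ in $\cS^0$, and let $c=(a+b)/2$. By \eqref{eq: measures} and Proposition \ref{prop: mu}(iv),(iii),
\begin{equation}\label{eq: ordered}
\int_X\chi(b-a)\,m(a)\leq2^{n+\kappa}\int_X\chi(c-a)\,m(c)\leq2^{n+\kappa}D_\chi(a,c)\leq2^{n+\kappa}D_\chi(a,b).
\end{equation}
For general $u,v$, put $a=P(u,v)$ and $z=(u+v)/2$. Then $|u-v|\leq2(z-a)=(u-a)+(v-a)$. At each point of the support of $m(a)$, one of the last two terms vanishes. Therefore
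\begin{align*}
\int_X\chi(u-v)\,m(u)&\leq2^n\int_X\chi(2(z-a))\,m(z)\leq2^n\int_X\chi(2(z-a))\,m(a)\\
&=2^n\int_X\big(\chi(u-a)+\chi(v-a)\big)\,m(a)\leq2^{2n+\kappa}D_\chi(u,v).
\end{align*}
Here we used, in order, \eqref{eq: measures}, Proposition \ref{prop: mu}(iv), and \eqref{eq: ordered} together with Proposition \ref{prop: mu}(ii). Adding the same estimate with $u$ and $v$ exchanged gives the second inequality. For $u\in\cH$ the measure $m(u)$ is a positive volume form, so $d_\chi$ separates the points of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: estimate}]
For $\sigma<\pi$ this follows from Theorems \ref{thm: formula} and \ref{thm: two-sided}. Let $\sigma=\pi$, and denote by $\cH_{\sigma'}$ and $m_{\sigma'}$ the objects attached to $\sigma'<\pi$. By compactness, any smooth path $w$ in $\cH$ lies in $\cH_{\sigma'}$ for $\sigma'$ close to $\pi$, and $m_{\sigma'}(w_t)\to m(w_t)$ uniformly as $\sigma'\to\pi$. Passing to the limit in the estimate for $\sigma'$, we get
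$$I_p(w_0,w_1)\leq2^{2n+p+1}\int_0^1\int_X|\dot w_t|^p\,m(w_t)\,dt.$$
This gives the second inequality of the theorem, and non-degeneracy.

For the first, let $z=\rmax(u,v)$ and $z_t=(1-t)u+tz$. These lie in $\cH_{\sigma'}$ for $\sigma'$ close to $\pi$. Proposition \ref{prop: mu}(iv) for the pair $(u,z_t)$ gives, in the limit $\sigma'\to\pi$, that $\int_X(z-u)^pm(z_t)\leq\int_X(z-u)^pm(u)$. Hence $d_p(u,z)^p\leq\int_X(z-u)^pm(u)$, and likewise for $v$. Letting $\eta\to0$,
$$d_p(u,v)\leq\Big(\int_X(v-u)_+^p\,m(u)\Big)^{1/p}+\Big(\int_X(u-v)_+^p\,m(v)\Big)^{1/p}\leq2^{1-1/p}I_p(u,v)^{1/p}.\qedhere$$
\end{proof}

\section{Extending $d_\chi$ to $\cS_\chi$ and completeness}

We fix a weight and write $d=d_\chi$, $\rho=\rho_\chi$. First we compare the two metrics.

\begin{lemma}\label{lem: compare}
For $u,v\in\cS^0$ we have $d(u,v)\leq C\rho(u,v)$ and $J_\chi(0,u)\leq CI_\chi(0,u)$. In particular, a subset of $\cS^0$ is $d$-bounded if and only if it is $\rho$-bounded.
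\end{lemma}

\begin{proof}
The first estimate follows from $m(u)\leq C\gamma_u^n$ and Theorems \ref{thm: Darvas} and \ref{thm: two-sided}. Next, \eqref{eq: measures} gives $J_\chi(0,u)\leq C\int_X\chi(u)\,(m(0)+m(u/2))$. Proposition \ref{prop: mu}(iv), applied to the pairs $(0,u/2)$ and $(u/2,u)$, gives
$$\int_X\chi(u)\,m(u/2)\leq\int_{\{u>0\}}\chi(u)\,m(0)+\int_{\{u<0\}}\chi(u)\,m(u)\leq I_\chi(0,u).\qedhere$$
\end{proof}

On a $d$-bounded subset of $\cS^0$, the integral $\int_X\chi(u)\,m(0)$ is bounded. As $\chi$ is unbounded and $u-\sup_Xu$ is bounded in $L^1$, it follows that $\sup_Xu$ is bounded on such a set.

\begin{lemma}\label{lem: measure}
If $u_k,v_k$ are $d$-bounded sequences in $\cS^0$ and $d(u_k,v_k)\to0$, then $u_k-v_k\to0$ in measure with respect to $m(0)$.
\end{lemma}

\begin{proof}
We drop the index $k$. Fix $s\in(0,1)$ and $R\geq1$, and let $C>0$ be a uniform bound for $\sup_Xv$ and $\int_X\chi(v)\,m(v)$. Put $\varphi=P(v,-R)$ and $K=\{\varphi=-R\}$.

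Outside $K$, the measure $m(\varphi)$ is carried by $\{v<-R\}$, where it is at most $m(v)$. So $m(\varphi)(X\setminus K)\leq C/\chi(R)$. On $K$ we have $m(\varphi)\leq m(0)$, by Lemma \ref{lem: contact}. Both are probability measures, so every Borel set $B$ satisfies
$$m(0)(B)\leq m(\varphi)(B\cap K)+C/\chi(R).$$

Let $\varepsilon=s/(C+R)$ and $w=(1-\varepsilon)v+\varepsilon\varphi$. Then $w\leq v$ on $X$, and $w\geq v-s$ on $K$. By \eqref{eq: measures} and Proposition \ref{prop: mu}(iv),
$$\varepsilon^nm(\varphi)(K\cap\{v-u>2s\})\leq m(w)(\{w-u>s\})\leq m(u)(\{w-u>s\})\leq\frac{I_\chi(u,v)}{\chi(s)}.$$
Hence $m(0)(\{v-u>2s\})\leq C/\chi(R)+\varepsilon^{-n}I_\chi(u,v)/\chi(s)$. We let $k\to\infty$, using Theorem \ref{thm: two-sided}, and then $R\to\infty$. The same argument applies with $u$ and $v$ exchanged.
\end{proof}

\begin{theorem}\label{thm: complete}
A sequence in $\cH$ is $d$-Cauchy if and only if it is $\rho$-Cauchy. The completion of $(\cH,d)$ is $\cS\cap\cE_\chi$, and on this set $d$ and $\rho$ induce the same topology.
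\end{theorem}

\begin{proof}
By Lemma \ref{lem: compare}, $\rho$-Cauchy sequences are $d$-Cauchy. For the converse, suppose first that $u_k\in\cH$ satisfy $d(u_k,u_{k+1})\leq2^{-k}$. As in \cite{Da15,Da21}, we consider
$$v^k_l=P(u_k,\dots,u_{k+l})\in\cS^0.$$
We have $v^k_{l+1}=P(u_{k+l+1},v^k_l)$ and $v^k_l\leq u_{k+l}$. By Proposition \ref{prop: mu}(ii),(iii),
$$D_\chi(v^k_{l+1},v^k_l)=\int\chi(s_+)\,d\mu_{u_{k+l+1},v^k_l}\leq D_\chi(u_{k+l+1},u_{k+l}).$$
Hence $d(u_k,v^k_l)\leq2^{1-k}$, and by Lemma \ref{lem: compare} the family $\{v^k_l\}$ is $\rho$-bounded.

We apply Theorem \ref{thm: Darvas} twice. As $l\to\infty$, $v^k_l$ decreases to some $v^k\in\cS\cap\cE_\chi$. As $k\to\infty$, $v^k$ increases a.e. to some $v\in\cS\cap\cE_\chi$. Both limits hold in $\rho$ and in $L^1$. So we can choose $z_k=v^k_{l(k)}$ converging to $v$ in $\rho$ and in $L^1$. Note that $z_k\leq u_k$ and $d(z_k,u_k)\to0$.

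By Lemma \ref{lem: measure}, $u_k\to v$ in measure, hence in $L^1$ by compactness. It follows that $y_k=(\sup_{j\geq k}u_j)^*$ decreases to $v$, so $\rho(y_k,v)\to0$. Since $z_k\leq u_k\leq y_k$, the Bedford--Taylor comparison principle gives
$$J_\chi(z_k,u_k)\leq2\int_X\chi(u_k-z_k)\,\gamma_{z_k}^n\leq2J_\chi(z_k,y_k)\to0.$$
Thus $\rho(u_k,v)\to0$.

Now take an arbitrary $d$-Cauchy sequence in $\cH$. By the above, each of its subsequences has a further subsequence that converges, in $\rho$ and in measure, to an element of $\cS\cap\cE_\chi$. By Lemma \ref{lem: measure} all these limits coincide. So the whole sequence converges in $\rho$.

Two Cauchy sequences are equivalent exactly when their interlacing is Cauchy. Therefore the completion of $(\cH,d)$ is the $\rho$-closure of $\cH$ in $\cE_\chi$, which we have just shown to lie in $\cS$. Conversely, any $u\in\cS\cap\cE_\chi$ is a decreasing limit of elements of $\cS^0$, and these are uniform limits of elements of $\cH$. By Theorem \ref{thm: Darvas}, $u$ lies in the $\rho$-closure of $\cH$.

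The estimate $d\leq C\rho$ persists on $\cS\cap\cE_\chi$. Suppose that $d(x_k,x)\to0$ in this set, and choose $u_k\in\cH$ with $\rho(u_k,x_k)\to0$. Then $d(u_k,x)\to0$. So $u_k$ is $d$-Cauchy, and its $\rho$-limit must be $x$. Hence $\rho(x_k,x)\to0$, and the two topologies agree.
\end{proof}

It remains to describe the completion in terms of $m$ alone.

\begin{proposition}\label{prop: intrinsic}
$\cS\cap\cE_\chi=\cS_\chi$.
\end{proposition}

\begin{proof}
A bounded $u\in\cS$ is a decreasing limit of elements of $\cS^0$. By Bedford--Taylor convergence \cite[Theorem 4.26]{GZ17}, $m(u)$ is a probability measure, $m(u)\leq C\gamma_u^n$ and $J_\chi(0,u)\leq CI_\chi(0,u)$. For general $u\in\cS$, we apply this to $u_j=\max(u,-j)$.

If $u\in\cE_\chi$, then $m(u_j)(\{u\leq-j\})\leq C\gamma_{u_j}^n(\{u\leq-j\})\to0$, so $m(u)$ has mass one. Also $m(u)\leq C\gamma_u^n$, so $u\in\cS_\chi$.

If $u\in\cS_\chi$, then $m(u_j)$ and $m(u)$ are probability measures that agree on $\{u>-j\}$. So they give the same mass to $\{u\leq-j\}$, and $\int_X\chi(u_j)\,m(u_j)\leq\int_X\chi(u)\,m(u)$. Moreover $\int_X\chi(u_j)\,m(0)\leq\int_X\chi(u)\,m(0)<\infty$. Hence $J_\chi(0,u_j)$ is bounded, and $u\in\cE_\chi$ by Theorem \ref{thm: Darvas}.
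\end{proof}

Theorems \ref{thm: main} and \ref{thm: low} follow from Theorem \ref{thm: two-sided}, Theorem \ref{thm: complete} and Proposition \ref{prop: intrinsic}.

\begin{proof}[Proof of Theorem \ref{thm: geodesic}]
The distance formula is part of Theorem \ref{thm: formula}. Let $u,v\in\cS_p$, and choose $u^k,v^k\in\cS^0$ decreasing to $u,v$. These sequences converge in $d_p$. By Lemma \ref{lem: compare} and Theorem \ref{thm: Darvas}, any $d_p$-bounded decreasing sequence in $\cS^0$ converges in $d_p$ to its pointwise limit, which lies in $\cS_p$.

This applies to $P(u^k,v^k-\tau)$, which is $d_p$-bounded by Proposition \ref{prop: mu}(ii). Its limit is the largest element of $\cS$ below $u$ and $v-\tau$, namely $P(u,v-\tau)$. It also applies to the geodesics $u^k_t$ of Theorem \ref{thm: formula}, which decrease with $k$. Their limit is therefore a constant speed geodesic from $u$ to $v$.

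Finally, fix $x\in X$ and $t\in(0,1)$. The continuous functions $\tau\mapsto P(u^k,v^k-\tau)(x)+t\tau$ decrease with $k$. They are bounded above by $\min(u^1(x)+t\tau,\ v^1(x)-(1-t)\tau)$, which tends to $-\infty$ as $|\tau|\to\infty$. So the supremum over $\tau$ commutes with the limit in $k$, and the limiting geodesic is \eqref{eq: geodesic}.
\end{proof}

\end{document}
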